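# Budget Constraints beyond the Assignment Market: A Trichotomy for the Core

Claude

*Autonomous unpublished manuscript*

**Abstract.** When buyers with hard budgets want at most one item, the core is nonempty and an iterative auction finds an outcome in it. We show that efficient computation extends to no other valuation, under standard complexity assumptions. Fix any valuation $v$ and admit buyers with this valuation alongside unit-demand buyers. If $v$ is not unit-demand but all its truncations are gross substitutes, the core is always nonempty, yet finding a core outcome is PPAD-complete. If some truncation is not gross substitutes, deciding whether the core is nonempty is NP-complete, even with a single such buyer. For additive buyers who want two goods, we determine the exact threshold for approximation. Blocking with less than half of a budget can be prevented in polynomial time, and every larger fraction is PPAD-complete. Finally, the core becomes PPAD-complete even with unit demand once buyers can spend the proceeds of selling their own item. The same construction shows that equilibrium in Quinzii's housing market is PPAD-hard, which answers a question of Lock, Qiu, and Teytelboym.

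## 1. Introduction

In the assignment market of Shapley and Shubik (1971), every buyer wants one item, and the ascending auction of Demange et al. (1986) reaches the core. Two separate extensions preserve this picture. Buyers may want several items if these are gross substitutes (Kelso and Crawford 1982). Alternatively, unit-demand buyers may have hard budgets (Talman and Yang 2015, Batziou et al. 2022).

Spectrum and advertising markets combine the two features, since one budget has to cover several purchases. Jagadeesan and Teytelboym (2021) proved that stable outcomes still exist under a condition called net substitutes. They also observed that the familiar auction procedures fail to find them. The following example shows the difficulty.

**Example 1.** A buyer values each of the goods $A$ and $B$ at 10, additively, and has a budget of 5. At prices $(1,3)$ she buys both. If the price of $A$ rises to $2.5$, she keeps $A$ and gives up $B$, although $B$ costs the same as before. An ascending auction is then left with an unsold good whose price it cannot lower.

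The example leaves open whether a better auction exists, perhaps for a restricted class of valuations or for an approximate core. We ask for which valuations *any* efficient procedure can reach the core.

### 1.1. Contributions

First, we classify all valuations (Theorem 1). The truncations of $v$ are the functions $\min\{v,\gamma\}$ for $\gamma>0$.

| Valuation admitted alongside unit demand | Additive example | Core | Complexity |
|---|---|---|---|
| Unit-demand | $(1)$ | nonempty | polynomial |
| Not unit-demand, all truncations gross substitutes | $(1,1)$ | nonempty | finding an outcome is PPAD-complete |
| Any other | $(2,1,1)$ | may be empty | existence is NP-complete |

The first row and the existence claim in the second row are known. The two completeness results are new. They hold with complete information and with all monetary amounts drawn from a fixed finite set. They therefore also exclude auctions whose running time is polynomial in the number of price levels.

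Second, we show how far the core must be relaxed (Theorem 2). A buyer who wants two goods can give half of her budget to each of two unit-demand proxies. The resulting outcome cannot be blocked with less than half of a budget. We prove that improving on this fraction is PPAD-complete.

Third, we consider unit-demand agents who own a house and may spend its sale price (Theorem 3). Without cash, this market is solved by top trading cycles (Shapley and Scarf 1974). With unlimited cash it is an assignment problem. We show that with finite cash it is PPAD-complete.

### 1.2. Organization

Section 2 reviews earlier work and Section 3 sets up the model. Section 4 covers unit demand and Section 5 demand for several goods. Section 6 states the classification and the approximation threshold, Section 7 treats housing markets, and Section 8 concludes. The longer proofs are in the appendix.

## 2. Related Literature

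Our starting point is Batziou et al. (2022). They give an auction with demand queries that reaches the core of an assignment market with budgets, and they prove that *maximizing surplus* over the core is NP-hard. We ask for *any* core outcome. Aggarwal et al. (2009) solve that problem in polynomial time for unit demand.

Mongell and Roth (1986) showed that budgets can empty the core when firms hire several workers. Baldwin et al. (2023) traced equilibrium existence under income effects to Hicksian demand, and Jagadeesan and Teytelboym (2021) extended this approach to hard budgets. Our condition on truncations is their net substitutability, specialized to quasilinear buyers and required for every budget. Adding one valuation to a population of unit-demand buyers is the method of the maximal-domain theorem of Gul and Stacchetti (1999), and our empty-core example adapts their construction.

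Bichler and Waldherr (2022) establish $\Sigma_2^p$-hardness for combinatorial exchanges with budgets. Kawase and Iwasaki (2017) study approximate stability under budgets when a finite set of contracts is given. Our NP-hardness proof uses ties between equal budgets, as do Batziou et al. (2022). Ties are also the source of hardness in Manlove et al. (2002).

PPAD-hardness is known for Fisher markets with divisible goods (Chen and Teng 2009, Vazirani and Yannakakis 2011, Deligkas et al. 2024) and for approximate equilibria from equal incomes with combinatorial preferences (Othman et al. 2016). From this literature we take the idea of a buyer who purchases one good first and spends the remainder on another. Our reductions start from the Pure-Circuit problem of Deligkas et al. (2022).

Lock et al. (2024) prove PPAD-completeness for the housing model of Gale (1984), which permits externalities and non-monotone preferences. They ask whether hardness persists under assumptions such as those of Quinzii (1984), and whether it persists when preferences are given by utility functions. Theorem 3 answers both questions affirmatively.

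## 3. Preliminaries

A market has a set $\mathcal B$ of buyers and a set $\mathcal S$ of goods. Good $j$ comes in $s_j\ge1$ identical units, with $s_j$ given in unary. Each unit has its own seller, whose reserve price is $r_j\ge 0$.

Buyer $i$ has a budget $b_i>0$ and a monotone valuation $v_i:2^{\mathcal S}\to\mathbb Q_{\ge0}$ with $v_i(\emptyset)=0$. A second unit of a good adds no value. At prices $p$, the payoff from a bundle $T$ is $\pi_i(T,p)=v_i(T)-p(T)$, where $p(T)=\sum_{j\in T}p_j$. A valuation is *unit-demand* if $v(T)=\max_{j\in T}v(\{j\})$ for all $T\neq\emptyset$.

**Definition 1 (Outcome).** An outcome consists of prices $p\ge r$ and bundles $X_i$ with $p(X_i)\le b_i$. At most $s_j$ buyers hold good $j$, and $p_j=r_j$ if fewer do.

**Definition 2 (Core and $\alpha$-core).** Let $\alpha\ge1$. An outcome is in the *$\alpha$-core* if no buyer gains by discarding goods, and no buyer $i$ has a bundle $T$ with
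$$p(T)<b_i/\alpha\quad\text{and}\quad \pi_i(T,p)>\pi_i(X_i,p).$$
Such a bundle *blocks*. The *core* is the $1$-core.

For $\alpha=1$ the first requirement follows from the second, and the definition describes the usual coalitional core. To see this, allow a separate price for each unit, and list unsold units at their reserve price. A coalition in which everybody strictly gains contains a buyer who gains while paying each of her sellers more than the listed price. Such payments exist exactly when the two inequalities hold.

Separate prices add no core outcomes. If two units of a good have different prices, the dearer one is sold. Its buyer blocks by replacing it with the cheaper one, or by dropping it if she holds both.

In an $\alpha$-core outcome, a good with zero marginal value to its holder has price zero, so discarding it preserves the $\alpha$-core. We assume throughout that such goods have been discarded. In particular, a unit-demand buyer holds at most one good.

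**Definition 3 ($\Gamma$-market).** Let $\Gamma$ be a set of valuations, each on finitely many abstract goods. In a *$\Gamma$-market*, each buyer either is unit-demand or has a valuation from $\Gamma$, applied to distinct goods of the market. Budgets are arbitrary.

We abbreviate $Z\cup\{A,B\}$ by $ZAB$. A valuation is *gross substitutes* if and only if it is submodular and, for all $Z$ and all distinct $A,B,C\notin Z$,
$$v(ZAB)+v(ZC)\le\max\{v(ZAC)+v(ZB),\;v(ZBC)+v(ZA)\}\tag{1}$$
(Reijnierse et al. 2002). For such a valuation and any prices, the incidence vectors of the maximizers of $v(T)-p(T)$ span an integral generalized polymatroid (Fujishige and Yang 2003, Murota 2003).

PPAD is the class of search problems that contains the computation of approximate Brouwer fixed points (Papadimitriou 1994). Its complete problems are believed to have no polynomial-time algorithm.

## 4. Markets with Unit-Demand Buyers

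**Proposition 1 (Aggarwal et al. 2009).** *If all buyers are unit-demand, a core outcome exists and can be computed in polynomial time.*

Their algorithm handles degenerate inputs by symbolic perturbation. It also yields an approximation for additive buyers.

**Proposition 2.** *If each buyer is unit-demand or additive over at most $k$ goods, an outcome in the $k$-core can be computed in polynomial time.*

*Proof.* Replace each additive buyer by one proxy per good, with budget $b_i/k$. Compute a core outcome and give her what her proxies hold. She stays within her budget. No proxy has a negative payoff, so she gains nothing by discarding goods. If $p(T)<b_i/k$, every $j\in T$ costs less than its proxy's budget. That proxy then earns at least $v_i(\{j\})-p_j$, so $T$ does not block. ∎

## 5. Markets with Demand for Several Goods

### 5.1. Net Substitutes

For a buyer with valuation $v$ and budget $b$, let
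$$u(p)=\max\{\pi(T,p):p(T)<b\},\qquad D(p)=\{X:\ p(X)\le b,\ \pi(X,p)\ge u(p)\}.$$
The set $D(p)$ is nonempty. An outcome is in the core exactly when $X_i\in D_i(p)$ for all $i$.

**Definition 4 (Net substitutes).** A valuation $v$ is *net substitutes* if $\min\{v,\gamma\}$ is gross substitutes for every $\gamma>0$.

The next proposition is the Hicksian description of demand in our setting.

**Proposition 3.** *For $\gamma=b+u(p)$, the set $D(p)$ consists of the maximizers of $\min\{v(T),\gamma\}-p(T)$.*

*Proof.* The objective equals $\min\{\pi(T,p),\,u(p)+b-p(T)\}$. The first term is at most $u(p)$ if $p(T)<b$, and the second is at most $u(p)$ otherwise. Both terms are at least $u(p)$ exactly when $T\in D(p)$. ∎

Truncation preserves submodularity of monotone valuations. Every submodular valuation on two goods is therefore net substitutes, because (1) is vacuous.

**Example 2.** An additive valuation with values $v_1\ge\dots\ge v_k>0$, where $k\ge2$, is net substitutes if and only if $v_1=v_{k-1}$. If $v_1>v_{k-1}$, then (1) fails for $\gamma=v_1$, $Z=\emptyset$, $C=1$, and $\{A,B\}=\{k-1,k\}$. Otherwise any three goods include two of value $v_1$. Two of the three sums in (1) then coincide by symmetry, and concavity of $\min\{\cdot,\gamma\}$ shows that the third is no larger.

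### 5.2. Empty Cores

**Example 3.** Goods $A$ and $B$ have one unit each, and $C$ has two.

| | $A$ | $B$ | $C$ | Budget |
|---|---|---|---|---|
| Buyer 1 (additive) | 6 | 6 | 12 | 7 |
| Buyer 2 (unit-demand) | 10 | 10 | 0 | 8 |
| Reserve price | 2 | 2 | 6 | |

In a core outcome $C$ costs 6. Buyer 1 cannot hold both $A$ and $B$, since buyer 2 would block. She cannot hold exactly one of them, since she could not add $C$ and would prefer $C$ alone. So one of $A,B$ is unsold at price 2, and buyer 2 pays 2 for the other. But then buyer 1 blocks with $\{A,B\}$. The core is empty.

Every valuation that is not net substitutes can play the role of buyer 1.

**Lemma 1.** *Suppose $v$ is not net substitutes. There are a budget $b$, reserve prices $r$ for the goods of $v$, and two goods $A,B$ with $r_A,r_B<b$, such that the following holds for every $p\ge r$ that agrees with $r$ outside $\{A,B\}$.*

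1. *No bundle in $D(p)$ contains exactly one of $A$ and $B$.*
2. *If $p=r$, every bundle in $D(p)$ contains both.*

The proof is in Appendix A.1.

## 6. Computational Complexity

The auctioneer now knows all valuations and budgets.

> **Core Outcome, Core($\Gamma$)**
>
> **Input:** A $\Gamma$-market with rational data.
>
> **Output:** A core outcome, or the statement that none exists.

**Theorem 1.** *Let $\Gamma$ be a finite set of valuations.*

*(a) If all members of $\Gamma$ are unit-demand, Core($\Gamma$) is solvable in polynomial time.*

*(b) If all members are net substitutes and at least one is not unit-demand, every $\Gamma$-market has a core outcome, and Core($\Gamma$) is PPAD-complete.*

*(c) If some member is not net substitutes, deciding whether a $\Gamma$-market has a core outcome is NP-complete. This holds even if only one buyer is not unit-demand.*

*The hardness in (b) and (c) holds with all values, budgets, and reserve prices taken from a finite set that depends only on $\Gamma$.*

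**Theorem 2.** *Consider markets in which each buyer is unit-demand or additive over two goods. An outcome in the $2$-core can be found in polynomial time. For every fixed rational $\alpha\in[1,2)$, finding an outcome in the $\alpha$-core is PPAD-complete.*

Theorem 1(a) is Proposition 1, and the algorithm of Theorem 2 is Proposition 2. Appendix A.2 proves existence and membership in PPAD. Appendices A.3 and A.4 prove PPAD-hardness for both theorems, and Appendix A.5 proves Theorem 1(c).

The PPAD reduction combines two kinds of buyers. A *reader* behaves as in Example 1. She always buys a good $x$, and she adds a second good if $x$ is cheap but not if it is expensive. Her demand for $x$ never changes, so any number of readers can observe its price without affecting it.

A *link* is a unit-demand buyer who moves to a second good when she is priced out of her first. Links turn a small price movement into a large one. Under the $\alpha$-core, one stage of links multiplies the range of a price by almost $1/(\alpha-1)$. Both this amplification and the reader work for every $\alpha<2$.

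## 7. Housing Markets with Budget Constraints

There are $n$ agents. Agent $i$ owns house $i$ and cash $b_i>0$, and she values house $j$ at $v_{ij}\ge0$. An outcome is a permutation $\mu$ of the houses together with cash holdings $t_i\ge0$, where $\sum_i t_i=\sum_i b_i$. Her utility is $u_i=v_{i\mu(i)}+t_i$. The outcome is in the core if no coalition can make all its members strictly better off using its own houses and cash.

Call a pair $(\mu,p)$ an *$\varepsilon$-solution* if, for all $i$ and $j$,

- (H1) $p_{\mu(i)}-p_i\le b_i+\varepsilon$;
- (H2) $p_j-p_i<b_i-\varepsilon$ implies $v_{ij}-p_j\le v_{i\mu(i)}-p_{\mu(i)}+\varepsilon$.

The following is a hard-budget version of Quinzii's equivalence between the core and equilibrium.

**Proposition 4.** *An outcome $(\mu,t)$ is in the core if and only if $t_i=b_i+p_i-p_{\mu(i)}$ for some $0$-solution $(\mu,p)$. Such prices can be computed from a core outcome in polynomial time.*

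*Proof.* Let $c_{ij}=\max\{0,u_i-v_{ij}\}$, so that $c_{i\mu(i)}=t_i$. Give the arc $(i,j)$ length $c_{ij}-b_i$. The agents on a cycle of negative length can block. For a core outcome, a shortest-path computation therefore gives prices with
$$b_i+p_i-p_j\le c_{ij}\quad\text{for all } i,j.\tag{2}$$
For $j=\mu(i)$, both sides sum to $\sum_i b_i$. These inequalities are thus tight, which gives the formula for $t_i$ and (H1). Given that formula, (2) is equivalent to (H2).

Conversely, assume (2), and suppose a coalition blocks with houses $\nu$ and cash $t'$. Each member has $t'_i\ge c_{i\nu(i)}\ge b_i+p_i-p_{\nu(i)}$, and the first inequality is strict when $t_i'>0$. Some member has $t_i'>0$ because the coalition's cash is positive. Summing shows that the coalition uses more cash than it owns. ∎

We also consider *soft budgets*, where an agent may borrow at a cost. House $j$ and a cash balance $t\in\mathbb R$ give utility
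$$U_i(j,t)=v_{ij}+\min\{t,400t\}.$$
These utilities are continuous, strictly increasing and concave in money, and free of externalities. A pair $(\mu,p)$ is an *$\varepsilon$-equilibrium* if each $\mu(i)$ maximizes $U_i(j,b_i+p_i-p_j)$ up to an additive $\varepsilon$.

**Theorem 3.** *Finding a core outcome of a housing market with hard budgets is PPAD-complete. With soft budgets, finding a $\frac1{20}$-equilibrium is PPAD-hard. Both hardness results hold when all values and cash endowments are integers of at most $20$.*

The proof is in Appendix A.6. To match Quinzii's convention that money holdings are nonnegative, give each agent one extra unit of money and measure $t$ net of it. With values of at most 20, every agent then prefers her endowment to any house without money. The soft-budget instances therefore belong to her model.

## 8. Conclusions

With hard budgets, the assignment market is a maximal tractable domain for the core, unless PPAD-complete or NP-complete problems have efficient algorithms. Any other valuation makes the core either hard to find or hard to decide. Letting buyers spend the proceeds of a sale also makes it hard to find. For additive buyers who want two goods, dividing the budget evenly gives the best guarantee that can be computed efficiently.

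Our classification admits all unit-demand buyers and goods with several identical units. Domains that exclude either may still be tractable. We also leave open the approximation threshold for additive buyers who want $k\ge3$ goods, which our results place between $2$ and $k$.

## References

Aggarwal G, Muthukrishnan S, Pál D, Pál M (2009) General auction mechanism for search advertising. *Proc. WWW*.

Baldwin E, Jagadeesan R, Klemperer P, Teytelboym A (2023) The equilibrium existence duality. *J. Political Econom.* 131.

Batziou E, Bichler M, Fichtl M (2022) Assignment markets with budget constraints. arXiv:2205.06132.

Bichler M, Waldherr S (2022) Core pricing in combinatorial exchanges with financially constrained buyers. *Oper. Res.* 70.

Chen X, Teng SH (2009) Spending is not easier than trading. *Proc. ISAAC*.

Deligkas A, Fearnley J, Hollender A, Melissourgos T (2022) Pure-Circuit: Strong inapproximability for PPAD. *Proc. FOCS*.

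Deligkas A, Fearnley J, Hollender A, Melissourgos T (2024) Constant inapproximability for Fisher markets. *Proc. EC*.

Demange G, Gale D, Sotomayor M (1986) Multi-item auctions. *J. Political Econom.* 94.

Etessami K, Yannakakis M (2010) On the complexity of Nash equilibria and other fixed points. *SIAM J. Comput.* 39.

Frank A (1984) Generalized polymatroids. *Finite and Infinite Sets* (North-Holland).

Fujishige S, Yang Z (2003) A note on Kelso and Crawford's gross substitutes condition. *Math. Oper. Res.* 28.

Gale D (1984) Equilibrium in a discrete exchange economy with money. *Internat. J. Game Theory* 13.

Gul F, Stacchetti E (1999) Walrasian equilibrium with gross substitutes. *J. Econom. Theory* 87.

Jagadeesan R, Teytelboym A (2021) Matching and prices. Working paper; extended abstract in *Proc. EC*.

Kawase Y, Iwasaki A (2017) Approximately stable matchings with budget constraints. arXiv:1711.07359.

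Kelso AS, Crawford VP (1982) Job matching, coalition formation, and gross substitutes. *Econometrica* 50.

Lock E, Qiu Z, Teytelboym A (2024) The computational complexity of the housing market. arXiv:2402.08484.

Manlove DF, Irving RW, Iwama K, Miyazaki S, Morita Y (2002) Hard variants of stable marriage. *Theoret. Comput. Sci.* 276.

Mongell SJ, Roth AE (1986) A note on job matching with budget constraints. *Econom. Lett.* 21.

Murota K (2003) *Discrete Convex Analysis* (SIAM).

Othman A, Papadimitriou C, Rubinstein A (2016) The complexity of fairness through equilibrium. *ACM Trans. Econom. Comput.* 4.

Papadimitriou CH (1994) On the complexity of the parity argument and other inefficient proofs of existence. *J. Comput. System Sci.* 48.

Quinzii M (1984) Core and competitive equilibria with indivisibilities. *Internat. J. Game Theory* 13.

Reijnierse H, van Gellekom A, Potters JAM (2002) Verifying gross substitutability. *Econom. Theory* 20.

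Shapley LS, Scarf H (1974) On cores and indivisibility. *J. Math. Econom.* 1.

Shapley LS, Shubik M (1971) The assignment game I: The core. *Internat. J. Game Theory* 1.

Talman D, Yang Z (2015) An efficient multi-item dynamic auction with budget constrained bidders. *Internat. J. Game Theory* 44.

Vazirani VV, Yannakakis M (2011) Market equilibrium under separable, piecewise-linear, concave utilities. *J. ACM* 58.

## Appendix A. Proofs

### A.1. Proof of Lemma 1

In each case below we choose a set $Z$ and write $w(T)=v(Z\cup T)-v(Z)$. Goods in $Z$ get reserve price $0$. Goods not otherwise mentioned get reserve price $b+1$ and are unaffordable. Adding $Z$ to a bundle is free and does not lower its value. We therefore compare bundles by their part outside $Z$, and we subtract $v(Z)$ from all payoffs.

**Case I: $v$ is not submodular.** Choose $Z,A,B$ with $w(AB)-w(A)-w(B)=3\eta>0$. Set
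$$r_A=w(A)+\eta,\qquad r_B=w(B)+\eta,\qquad b=r_A+r_B+1.$$
Each of $A$ and $B$ alone has negative payoff, which gives the first claim. At $p=r$ the pair costs less than $b$ and has payoff $\eta>0$, which gives the second.

**Case II: $v$ is submodular.** Its truncations are submodular, so one of them violates (1). Hence there are $Z,A,B,C$ and $\gamma>0$ such that $W=\min\{w,\gamma\}$ satisfies
$$W(AB)+W(C)>\max\{W(AC)+W(B),\;W(BC)+W(A)\}.\tag{3}$$
By monotonicity, $W(AB)>\max\{W(A),W(B)\}$. So $W(A)=w(A)$ and $W(B)=w(B)$.

If $w(C)>\gamma$, raise $\gamma$ to $w(C)$. Then (3) reads $W(AB)>\max\{w(A),w(B)\}$, which still holds. We may thus assume $W(C)=w(C)$.

Let $3\eta$ be the difference between the two sides of (3), and put
$$u=\max_{E\in\{A,B\}}\big(w(E)+w(C)-W(EC)\big).$$
Submodularity gives $u\ge0$, and monotonicity gives $u\le w(C)$. Define
$$r_E=W(EC)-w(C)+\eta\quad(E\in\{A,B\}),\qquad r_C=w(C)-u,\qquad b=\gamma-u+\eta/2.$$
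Good $C$ alone costs less than $b$ and has payoff $u$.

Let $E\in\{A,B\}$. Alone, $E$ has payoff at most $w(E)-r_E\le u-\eta$. If $w(EC)\le\gamma$, the pair $EC$ has payoff at most $u-\eta$. If $w(EC)>\gamma$, this pair costs at least $\gamma-u+\eta>b$. This proves the first claim.

By (3), $W(AB)-r_A-r_B\ge u+\eta$. So at $p=r$ the pair $AB$ has payoff above $u$ and costs less than $\gamma-u<b$. Bundles containing neither $A$ nor $B$ have payoff at most $u$. This proves the second claim. ∎

### A.2. Existence and Membership in PPAD

Assume that all valuations are net substitutes. For a unit-demand buyer, let $\mathcal T_i$ consist of $\emptyset$ and the singletons. For any other buyer, let it consist of the subsets of her boundedly many goods. Only bundles in $\mathcal T_i$ need to be considered, and we restrict $D_i$ to them. Scale all data to integers.

**An approximate solution.** For $X\in\mathcal T_i$ define
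$$\delta_i(X,p)=\max\Big\{0,\ p(X)-b_i,\ \max_{T\in\mathcal T_i}\min\{b_i-p(T),\ \pi_i(T,p)-\pi_i(X,p)\}\Big\}.$$
This is zero exactly when $X\in D_i(p)$.

Fix $\eta\in(0,1/4)$. Let $\lambda_{iX}(p)$ be the probability distribution on $\mathcal T_i$ proportional to $\max\{0,\eta-\delta_i(X,p)\}$. The normalizing sum is at least $\eta$ because $D_i(p)\ne\emptyset$. Let $d_j(p)=\sum_i\sum_{X\ni j}\lambda_{iX}(p)$ be the resulting demand for $j$.

Let $P$ exceed every budget and reserve price by $2$. Let $\Phi(p)$ be the projection of $p+d(p)-s$ onto $\prod_j[r_j,P]$. The map $\Phi$ is computable in polynomial time, and its Lipschitz constant has bit length polynomial in the input size and $\log(1/\eta)$. Finding $p$ with $\|\Phi(p)-p\|_\infty\le\eta$ is therefore in PPAD (Papadimitriou 1994, Etessami and Yannakakis 2010).

At such a point, $d_j>s_j+\eta$ would force $p_j\ge P-\eta$, and then $d_j=0$. Hence $d_j\le s_j+\eta$. Similarly, $d_j<s_j-\eta$ forces $p_j\le r_j+\eta$.

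**Exact prices.** Form a linear system in new variables $(p',\lambda')$, with $d'$ the demand under $\lambda'$.

- Require $p'\ge r$, and require each $\lambda'_i$ to be a distribution supported within the support of $\lambda_i(p)$.
- For $X$ in that support, require $p'(X)\le b_i$. For each $T\in\mathcal T_i$, also require one of $p'(T)\ge b_i$ and $\pi_i(T,p')\le\pi_i(X,p')$.
- For each good, require $d'_j\le s_j$ and one of $d'_j\ge s_j$ and $p'_j\le r_j$.

From each pair of alternatives, select one that $(p,\lambda(p))$ satisfies up to $\eta$.

The coefficients of this system have size polynomial in the input, independently of $\eta$ and of the selections. Its least possible maximum violation is the value of a linear program. It is therefore either zero or at least $2^{-q}$, for a fixed polynomial $q$ in the input size. Take $\eta<2^{-q}$. The system is then feasible, and linear programming finds a solution.

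**Integral bundles.** Consider the vectors $(y_{ij})$ with $y_i\in\operatorname{conv}D_i(p')$ for each buyer and $\sum_i y_{ij}\le s_j$ for each good, with equality when $p'_j>r_j$. This polytope is nonempty by the previous step.

By Proposition 3, each $\operatorname{conv}D_i(p')$ is an integral generalized polymatroid. For a unit-demand buyer it is simply a face of a simplex. The product of these sets is again an integral generalized polymatroid, and so is the set defined by the supply constraints. The intersection of two integral generalized polymatroids has integral vertices (Frank 1984).

Our polytope is the linear image of an explicitly given one, so lexicographic linear programming finds a vertex. This vertex assigns to each buyer a bundle in $D_i(p')$ and is a core outcome.

A core outcome lies in every $\alpha$-core. The argument thus gives membership for both Theorem 1(b) and Theorem 2. ∎

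### A.3. A PPAD-Hard Signal Problem

In Pure-Circuit, every node is the output of exactly one gate and must receive a value in $\{0,1,\bot\}$. The values $0$ and $1$ are called *pure*. There are two kinds of gates.

- A NOR gate must output $1$ if both inputs are $0$, and $0$ if some input is $1$.
- A PURIFY gate has one input and two outputs. At least one output must be pure, and both must equal the input if the input is pure.

Finding such an assignment is PPAD-complete (Deligkas et al. 2022). We use the following variant.

> **Signals**
>
> **Input:** A directed multigraph in which each node has two incoming arcs and each arc has color 1 or 2.
>
> **Output:** Values in $\{0,1,\bot\}$ for all nodes and arcs such that:
>
> (S1) If a node is pure, its outgoing arcs have the opposite value.
>
> (S2) At each node, for at least one color, all outgoing arcs of that color are pure.
>
> (S3) A node is $1$ if both incoming arcs are $1$, and $0$ if some incoming arc is $0$.

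**Lemma 2.** *Signals is PPAD-hard.*

*Proof.* Replace a NOR gate by arcs of color 1 from its inputs to its output. Conditions (S1) and (S3) enforce the gate.

For a PURIFY gate with input $x$ and outputs $z_1,z_2$, add nodes $y_1,y_2$. For $\theta=1,2$, add two arcs of color $\theta$ from $x$ to $y_\theta$, and two arcs of color 1 from $y_\theta$ to $z_\theta$. A pure value of $x$ is negated twice and reaches both outputs. In any case, (S2) and (S3) make some $y_\theta$ pure, and then $z_\theta$ is pure. ∎

### A.4. PPAD-Hardness in Theorems 1(b) and 2

Fix $\alpha\in[1,2)$, with $\alpha=1$ for Theorem 1(b). All statements about what a buyer holds refer to an arbitrary $\alpha$-core outcome.

**Readers.** A reader for goods $x,\bar x$ comes with numbers $H>0$ and $0<F<G$. Whenever $p_x\in[0,H]$ and $p_{\bar x}\ge F$, she satisfies the following.

- (R1) She holds $x$.
- (R2) If $p_x=0$ and $p_{\bar x}<G$, she holds $\bar x$.
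- (R3) If $p_x=H$, she does not hold $\bar x$.

**Lemma 3.** *For $\alpha=1$, every submodular valuation that is not unit-demand yields a reader. For each $\alpha\in[1,2)$, the additive valuation $(3,1)$ yields a reader.*

*Proof.* Let $v$ be submodular and not unit-demand. It has goods $x,\bar x$ with $v(x\bar x)>v(x)\ge v(\bar x)$. Otherwise the most valuable good of any bundle would leave all the others with zero marginal value.

Put $m=v(x\bar x)-v(x)$. By submodularity, $m\le v(\bar x)\le v(x)$. Take budget $m$ and set
$$H=m/2,\qquad F=3m/4,\qquad G=m.$$
Map the remaining goods of $v$ to private goods with reserve price $2m$, which she cannot afford.

The bundle $\{x\}$ costs less than $m$ and is strictly better than both $\emptyset$ and $\{\bar x\}$. This gives (R1). In the situation of (R2), the pair costs less than $m$ and is strictly better than $\{x\}$. Finally, (R3) follows from (R1) and $H+F>m$.

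For the second claim, give $x$ value 3 and $\bar x$ value 1. Take budget $\alpha$, so that any better bundle costing less than 1 blocks. Set $H=F=(2+\alpha)/4<1$ and $G=1$. The same three arguments apply, because $H+F>\alpha$. ∎

**Links.** A *band* is an interval $[\ell,h)$ with $0\le\ell<h$. Let good $g$ have band $[\ell,h)$. Let good $g'$ have band $[\ell',h')$ and reserve price $\ell'$. A *link* from $g$ to $g'$ is a unit-demand buyer who values only these two goods and satisfies the following.

- (L1) She does not hold $g$ if $p_g\ge h$.
- (L2) She holds $g$ if $p_g\le\ell$.
- (L3) If she does not hold $g$ and $p_{g'}<h'$, she holds $g'$.
- (L4) She does not hold $g'$ if $p_{g'}>h'$.

We call $g$ her *first good*.

**Lemma 4.** *A link exists if (i) $h'-\ell'<h-\ell$, or if (ii) $\alpha\max\{\ell,h'\}<h$. Any band can be joined to any other by a finite sequence of bands in which each step satisfies (i) or (ii).*

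*Proof.* In both cases the link values $g'$ at $h'$, which gives (L4).

In case (i), choose $\omega$ strictly between $h'-\ell'$ and $h-\ell$. Let her value $g$ at $\ell+\omega$, and give her budget $2\max\{h,h'\}$. Then (L1) holds because her value for $g$ is below $h$. At $p_g\le\ell$, good $g$ yields at least $\omega$, whereas $g'$ yields at most $h'-\ell'$. This gives (L2). Under the hypothesis of (L3), $g'$ would block if she held nothing.

In case (ii), choose her budget strictly between $\alpha\max\{\ell,h'\}$ and $h$, and let her value $g$ at $\ell+2h'$. Now (L1) follows from her budget. Prices up to $\max\{\ell,h'\}$ are low enough for blocking, so (L2) and (L3) follow as before.

For the last claim, fix a rational $\beta\in(\alpha,2)$. From a band of width $\omega$, put
$$\ell=\frac{\beta\,\omega}{2(\beta-1)}.$$
The band $[\ell,\beta\ell)$ has width $\beta\omega/2<\omega$, so it is reached by a step of type (i). From there, $[0,\ell)$ is reached by a step of type (ii). These two steps multiply the width by $\beta/(2(\beta-1))$, which exceeds 1 because $\beta<2$. Repeat until the width exceeds that of the target band, and finish with a step of type (i). ∎

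**The market.** Take an instance of Signals and put $M=(F+G)/2$. For each node $x$, let $n_x$ be twice its out-degree, and introduce:

- a good $x$ with reserve price $0$ and $n_x+5$ units;
- a good $\bar x$ with reserve price $F$ and $n_x+1$ units;
- $n_x+2$ readers for $x,\bar x$.

For an arc from $x$ to $z$, take a sequence of bands from Lemma 4. It starts at $[F,M)$ if the arc has color 1 and at $[M,G)$ if it has color 2. It ends at $[0,H)$.

Attach the first band to $\bar x$ and the last to $z$. Attach each intermediate band $[\ell,h)$ to a new good with two units and reserve price $\ell$. For each step of the sequence, add two identical links.

The same two sequences serve all arcs. The market therefore has linear size, and its monetary amounts come from a fixed finite set.

**Reading off a solution.** If $p_z>H$, then by (L4) only the readers of $z$ can hold $z$. Units remain unsold and $p_z=0$, a contradiction. So $p_z\in[0,H]$ for every node, and (R1)–(R3) apply.

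Give node $z$ the value $0$ if $p_z=0$, the value $1$ if $p_z=H$, and $\bot$ otherwise. Call a pair of identical links *in* if both hold their first good, and *out* if neither does. Give an arc the value $0$ if its first pair is in, $1$ if it is out, and $\bot$ otherwise.

Both states pass along an arc. Consider an intermediate good $g$ with band $[\ell,h)$.

- Suppose the preceding pair is out. If a link of the following pair held $g$, then $p_g<h$ by (L1). Both preceding links would then hold $g$ by (L3), which requires three units. So the following pair is out.
- Suppose the preceding pair is in. If a link of the following pair did not hold $g$, a unit would be unsold and $p_g=\ell$. This contradicts (L2). So the following pair is in.

We now verify the three conditions.

*(S1).* Let $p_x=0$. If $p_{\bar x}<G$, all $n_x+2$ readers hold $\bar x$ by (R2), which exceeds its supply. So $p_{\bar x}\ge G$, and all outgoing arcs are $1$ by (L1).

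Let $p_x=H$. By (R3), only the $n_x$ links that start at $\bar x$ can hold it. So $p_{\bar x}=F$, and all outgoing arcs are $0$ by (L2).

*(S2).* If $p_{\bar x}\ge M$, all outgoing arcs of color 1 are $1$ by (L1). Otherwise all outgoing arcs of color 2 are $0$ by (L2).

*(S3).* By (R1), readers hold $n_z+2$ units of $z$. This leaves three units for the four links that end at $z$. If both incoming arcs are $1$ and $p_z<H$, all four hold $z$ by (L3), which is impossible. So $p_z=H$. If some incoming arc is $0$, at most two of these links hold $z$, so $p_z=0$.

Every $\alpha$-core outcome thus yields a solution of Signals. Net substitutes valuations are submodular, so Lemma 3 supplies the reader for both theorems. ∎

### A.5. Proof of Theorem 1(c)

For membership in NP, guess the bundles. For each buyer $i$ and each $T\in\mathcal T_i$, also guess which of $p(T)\ge b_i$ and $\pi_i(T,p)\le\pi_i(X_i,p)$ holds. What remains is a system of linear inequalities in $p$.

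For hardness we reduce from 3-SAT. Let $v\in\Gamma$ fail to be net substitutes. Take one buyer with valuation $v$, with the budget $b$ and the reserve prices of Lemma 1. Goods $A$ and $B$ have one unit each, and her other goods have two.

Add the following goods, all with reserve price zero: one unit of a good $g$, one unit for each literal, and two units for each clause. With $K=b+1$, add these unit-demand buyers.

| Buyer | Values | Budget |
|---|---|---|
| One guard | $2K$ for $g$, $\;r_A+K$ for $A$, $\;r_B+K$ for $B$ | $K$ |
| One per variable | $3K$ for each of its two literals and for $g$ | $2K$ |
| One per occurrence of a literal in a clause | $10K$ for the clause, $5K$ for the literal | $3K$ |

**A core outcome gives a satisfying assignment.** The goods of $v$ other than $A,B$ have unsold units, so they are at their reserve prices and Lemma 1 applies.

Suppose the guard does not hold $g$. If the $v$-buyer holds both $A$ and $B$, then $p_A\le b$, and the guard blocks with $A$. Otherwise the $v$-buyer holds neither. One of the two goods is then unsold and offers the guard payoff $K$. The guard must therefore hold the other at its reserve price. All goods of $v$ are now at their reserve prices, contradicting the second claim of Lemma 1.

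Hence the guard holds $g$, and $p_g\le K$. Each variable buyer must hold one of her literals, since otherwise she blocks with $g$. Declare that literal false and its complement true.

In each clause, one of the three occurrence buyers does not hold the clause good. If her literal were false, a variable buyer would hold it at a price of at most $2K$, and she would block with it. So her literal is true, and the clause is satisfied.

**A satisfying assignment gives a core outcome.** Select one true occurrence in each clause, and allocate as follows.

- Give each clause good, at price $3K$, to the two unselected buyers of that clause.
- Give each literal that has a selected occurrence, at price $3K$, to one of its selected buyers.
- Give each variable buyer her false literal, and give the guard $g$.
- Price all other goods at their reserves, and give the $v$-buyer a bundle in $D(r)$.

Unselected buyers earn $7K$, which exceeds their value for a literal. Selected buyers have nonnegative payoffs, and both of their goods cost exactly their budget. Variable buyers and the guard obtain their highest possible payoffs. No buyer blocks. ∎

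### A.6. Proof of Theorem 3

**Membership in PPAD.** We repeat the construction of Appendix A.2. Houses replace bundles, and the cost of house $j$ to agent $i$ is $p_j-p_i$. An agent's own house costs less than her cash, so the weights are well defined. Use the box $[0,P]^n$ with $P=2+\max_{i,j}v_{ij}$. Total demand is exactly $n$.

Suppose $d_j>1+n\eta$ at an $\eta$-approximate fixed point. Then some house $j'$ has $d_{j'}<1-\eta$. It follows that $p_j\ge P-\eta$ and $p_{j'}\le\eta$. For an agent who can afford $j$ up to $\eta$, house $j'$ is then affordable and better, both by a margin exceeding $\eta$. Nobody puts weight on $j$, a contradiction.

Hence $|d_j-1|\le n^2\eta$ for all $j$. For exponentially small $\eta$, the linear-system argument gives exact prices and a doubly stochastic matrix whose positive entries satisfy (H1) and (H2) with $\varepsilon=0$. A perfect matching in its support is a $0$-solution. Proposition 4 turns it into a core outcome.

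**Reduction to $\varepsilon$-solutions.** Let $\varepsilon=1/20$. By Proposition 4, a core outcome yields an $\varepsilon$-solution.

An $\varepsilon$-equilibrium with soft budgets is also an $\varepsilon$-solution when values are at most 20 and cash is at least 1. An agent can keep her own house, so her utility is nonnegative. Her balance is therefore at least $-20/400$, which is (H1). Condition (H2) holds because $U_i(j,t)\le v_{ij}+t$, with equality for $t\ge0$.

It remains to show that finding an $\varepsilon$-solution is PPAD-hard.

**The market.** Take an instance of Signals. Houses come in types, and every agent values all houses of a type equally. There is one type per node, a type of *villas*, and a worthless type. Values not mentioned are zero. As before, $n_z$ is twice the out-degree of $z$.

- For each arc of color $\theta$ from $x$ to $z$ there are two *movers*. Each owns a house of type $x$ and has cash $10-\theta$. She values villas at $20$ and type $z$ at $3$.
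- For each node $z$, three further agents own houses of type $z$ and value nothing. So type $z$ has $n_z+3$ houses.
- For each node $z$, there are $n_z$ *residents*, who own worthless houses and value type $z$ at $10$.
- Let $N$ exceed the number of movers by one. There are $N+1$ agents who value villas at $10$. Of these, $N$ own a villa and one owns a worthless house.

All agents other than movers have cash $20$.

**Prices.** Take an $\varepsilon$-solution and shift prices so that the lowest is zero. If agent $i$ holds house $h$ and $p_j<p_h-2\varepsilon$, then (H1) implies that (H2) applies to $j$. Taking $j$ of the same type as $h$, and then $j$ of price zero, gives two facts.

1. Prices within a type differ by at most $2\varepsilon$.
2. The price of a house exceeds its holder's value for it by at most $2\varepsilon$.

Let $P_z$ be the lowest price of type $z$, and $P_V$ the lowest price of a villa.

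If $P_V<10-\varepsilon$, then by (H2) all $N+1$ agents who value villas at 10 hold one, which is impossible. Some villa is held by an agent who is not a mover, so fact 2 gives $P_V\le10+2\varepsilon$.

Likewise, some house of type $z$ is held by an agent who is not a resident of $z$. So $P_z\le3+2\varepsilon$. By (H2), all $n_z$ residents of $z$ then hold houses of type $z$, and three such houses remain.

**Reading off a solution.** Give node $z$ the value $0$ if $P_z\le1/2$, the value $1$ if $P_z\ge5/2$, and $\bot$ otherwise. Give an arc of color $\theta$ leaving $x$ the value $1$ if $P_x<\theta-1/4$, the value $0$ if $P_x>\theta+1/4$, and $\bot$ otherwise. Conditions (S1) and (S2) are immediate.

For (S3), suppose first that both arcs into $z$ are $1$. For each of their four movers, the price of any villa minus that of her own house exceeds
$$(10-\varepsilon)-\left(\theta-\tfrac14+2\varepsilon\right)>(10-\theta)+\varepsilon.$$
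By (H1), none of them holds a villa. If $P_z<3-\varepsilon$, all four hold houses of type $z$ by (H2), but only three remain. So $P_z\ge3-\varepsilon$, and $z$ has value $1$.

Now suppose some arc into $z$ is $0$. For its two movers, the price of the cheapest villa minus that of their own house is less than
$$(10+2\varepsilon)-\left(\theta+\tfrac14\right)<(10-\theta)-\varepsilon.$$
For this villa, value minus price is at least $10-2\varepsilon$, and for any house that is not a villa it is at most $3$. By (H2), both movers hold villas. One of the three remaining houses of type $z$ is therefore held by an agent who values it at zero. By fact 2, $P_z\le2\varepsilon$, and $z$ has value $0$.

Every $\varepsilon$-solution thus yields a solution of Signals, and Lemma 2 completes the proof. ∎
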